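\documentclass[runningheads]{llncs}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Curves of genus 4 and 10 attaining Serre's bound over infinitely
many prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Curves attaining Serre's bound}
\institute{}
\maketitle
\begin{abstract}
We prove that for $g=4$ and for $g=10$ there are infinitely many primes $p$
such that some curve of genus $g$ over $\F_p$ has $p+1+g[2\sqrt p]$ rational
points. The number of such primes up to $x$ is at least a constant times
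$x^{3/4}/\log x$. In genus $4$ the infinitude was known under a conjecture
on prime values of quadratic polynomials. Our genus $4$ curves come from
hermitian lattices over the Eisenstein integers.
\end{abstract}

\section{Introduction}
\subsection{}
All curves in this paper are smooth, projective and geometrically
irreducible, unless they are called stable. Let $q$ be a prime power and let
$m=[2\sqrt q]$ be the integer part of $2\sqrt q$. Serre \cite{Se} showed that
a curve $C$ of genus $g$ over $\F_q$ satisfies
$$q+1-gm\;\leq\;\#C(\F_q)\;\leq\; q+1+gm .$$
We call $C$ \emph{optimal} if equality holds on the right. As usual, $N_q(g)$
is the largest value of $\#C(\F_q)$ in genus $g$.

Over fields of square order optimal curves are plentiful. For other $q$ the
existence question is settled when $g\leq 2$, by work of Deuring and Serre.
For $g=3$, Nart and Ritzenthaler \cite{NR} found optimal curves for
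infinitely many odd powers of $2$. For $g\geq4$ there are isolated examples,
such as the sextics of genus $6$ and $10$ in \cite{IKT} and the modular
curves of genus $7$ and $12$ in \cite{DLMS}. Kawakita \cite{Ka} determined
the primes $p$ for which the genus $4$ curve $y^{12}=x^4(1-x)$ is optimal
over $\F_p$. She deduced from a standard conjecture on prime values of
polynomials that there are infinitely many of them. To our knowledge, it has
not been proved for any $g\geq 4$ that optimal curves of genus $g$ exist over
infinitely many fields of non-square order. We do this for $g=4$ and $g=10$,
with prime fields.

\subsection{}
Write $\OO=\Z[\omega]$ with $\omega=(-1+\sqrt{-3})/2$, and
$\Tr(z)=z+\bar z$. The curves we use have a jacobian isogenous to a power of
an elliptic curve with complex multiplication by $\OO$. In genus $10$ we take
the Fermat sextic
$$S:\quad x^6+y^6+z^6=0,$$
which is known to have this property over $\C$ (see \cite{Be}). Its points
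are counted by a classical computation.

\begin{lem}\label{sextic}
Let $p\equiv1\bmod 3$ be a prime, $\rho$ a character of order $3$ and
$\epsilon$ the character of order $2$ of $\F_p^*$. Let $J$ be the Jacobi sum
$\sum_{x\neq0,1}\rho(x)\rho(1-x)$. Then
$$\#S(\F_p)=p+1+\Tr(J)+6\Tr\bigl(\epsilon(-1)\bar\rho(2)J\bigr)
+3\Tr\bigl(\epsilon(-1)\rho(2)J\bigr).$$
\end{lem}

\noindent
{\sl Proof.} Let $\chi$ be the character of order $6$ with $\chi^2=\rho$, and
let $G_i$ be the Gauss sum of $\chi^i$. By Weil's formula \cite{We},
$$\#S(\F_p)=p+1+\sum G_iG_jG_k/p,$$
where the sum is over the nonzero $i,j,k\in\Z/6\Z$ with $i+j+k=0$. These
triples are $(2,2,2)$, the six permutations of $(1,2,3)$, the three
permutations of $(1,1,4)$, and the negatives of all these. The negatives
contribute the complex conjugates.

We have $G_2^3=pJ$, $G_2G_4=p$ and $G_3^2=\epsilon(-1)p$. The
Hasse-Davenport relation $G_1G_4=\bar\chi(4)G_2G_3$ gives
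$G_1=\bar\rho(2)G_2^2G_3/p$. Hence
$G_1G_2G_3/p=\epsilon(-1)\bar\rho(2)J$ and
$G_1^2G_4/p=\epsilon(-1)\rho(2)J$.\hfill{$\Box$}

\begin{cor}\label{criterion}
For a prime $p\geq5$, the curve $S$ is optimal over $\F_p$ if and only if
$$p=a^2+108c^2\quad\mbox{with}\quad a\equiv5\bmod 6\quad\mbox{and}\quad
a\geq108c^2 .$$
\end{cor}

\noindent
{\sl Proof.} If $p\equiv2\bmod3$ then cubing is a bijection of $\F_p$, so $S$
has $p+1$ points, and neither condition holds. Suppose $p\equiv1\bmod3$. Each
of the three traces in Lemma~\ref{sextic} is an integer $\leq m$, so $S$ is
optimal precisely when all three equal $m$. Two elements of $\OO$ with the
same norm and trace are equal or conjugate, and $\bar J$ is not a unit times
$J$. Therefore $S$ is optimal if and only if $\rho(2)=1$, $\epsilon(-1)=1$
and $\Tr(J)=m$.

By results of Gauss \cite[Ch.~8 and 9]{IR}, $\Tr(J)$ is the unique integer
$L\equiv1\bmod3$ for which $4p=L^2+27M^2$ is solvable, and $\rho(2)=1$
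precisely when $L$ and $M$ are even. In that case $p\equiv1\bmod4$ means
$4\mid M$. So the first two conditions say that $p=a^2+108c^2$ with
$a\equiv5\bmod6$, and then $\Tr(J)=2a$. Finally $2a=m$ means that $a>0$ and
$4p<(2a+1)^2$, that is, $a\geq108c^2$.\hfill{$\Box$}

\subsection{}
In genus $4$ we let the curve vary with $q$, among the cyclic triple covers
of the line. This leads to a much weaker condition on $q$.

\begin{prop}\label{genus4}
Let $q$ be a prime power and let $t\equiv2\bmod3$ be an integer prime to $q$.
Suppose that $4q=t^2+3n^2$ for an integer $n$ with $n=4$ or $n\geq6$. Then
there is a curve of genus $4$ over $\F_q$ whose Frobenius has characteristic
polynomial $(T^2-tT+q)^4$.
\end{prop}

\noindent
The proof occupies Sections~\ref{complex} and~\ref{reduction}. Taking
$t=\mp m$ one obtains the following.

\begin{cor}\label{optimal4}
Suppose that $\gcd(m,q)=1$ and $4q-m^2=3n^2$ with $n=4$ or $n\geq6$. If
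$m\equiv1\bmod3$, then $N_q(4)=q+1+4m$. If $m\equiv2\bmod3$, then some curve
of genus $4$ over $\F_q$ has $q+1-4m$ points.
\end{cor}

\noindent
Some condition on $n$ is needed, since Zaytsev \cite{Za} showed that no
optimal curve of genus $4$ exists when $4q-m^2=3$.

For a fixed $n$ or $c$, the primes in these corollaries are values of a
quadratic polynomial, and one cannot at present prove that there are
infinitely many. When $n$ and $c$ are allowed to grow, the condition becomes
that a prime of $\OO$ of norm $p$ lies in a given residue class and in a
sector of width about $p^{-1/4}$. This is within the range of the known
results on primes in sectors, as James and Pollack \cite{JP} observed in
their work on elliptic curves. In Section~\ref{primes} we use their argument
to derive the main result.

\begin{thm}\label{main}
Let $P_g(x)$ be the number of primes $p\leq x$ with
$N_p(g)=p+1+g[2\sqrt p]$. As $x\to\infty$,
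$$P_4(x)\geq\Bigl(\frac2\pi+o(1)\Bigr)\frac{x^{3/4}}{\log x}
\qquad\mbox{and}\qquad
P_{10}(x)\geq\Bigl(\frac1{9\pi}+o(1)\Bigr)\frac{x^{3/4}}{\log x}.$$
More precisely, the number of primes $p\leq x$ for which $S$ is optimal over
$\F_p$ is asymptotic to $x^{3/4}/(9\pi\log x)$.
\end{thm}

\noindent
The criterion in \cite{Ka} for $y^{12}=x^4(1-x)$ to be optimal is that
$p\equiv1\bmod12$, $[2\sqrt p]\equiv1\bmod3$ and $p=[\sqrt p]^2+27k^2$ for
some integer $k$. The primes of Corollary~\ref{criterion} satisfy it. So
Kawakita's curve too is optimal for infinitely many $p$, unconditionally.

\subsection{}
The primes we find have density zero. Thus we do not answer Serre's question
whether $q+1+gm-N_q(g)$ is bounded for all $q$, and we have no result of this
kind for $g\geq5$ other than $10$.

The use of hermitian lattices to describe the jacobians of optimal curves
goes back to Serre; see \cite{Ho,KNRR,Za} for genus $4$. In general one must
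then decide whether a given polarized abelian variety is a jacobian, and
which of its two quadratic twists occurs. In our setting the first question
is answered by the uniformization of the moduli space of binary sextics by a
ball. De Jong and Noot \cite{dJN} used the same family to obtain infinitely
many jacobians with complex multiplication. The second question is answered
by a congruence modulo $3$.

\section{Trigonal curves with complex multiplication}\label{complex}
Let $\Lambda$ be the module $\OO^4$ with the hermitian form
$$h(x,y)=x_1\bar y_1+x_2\bar y_2+x_3\bar y_3-x_4\bar y_4 .$$
By the \emph{norm} of a vector $x$ we mean $h(x,x)$. Every unimodular
hermitian $\OO$-lattice of signature $(3,1)$ is isometric to $\Lambda$,
because an indefinite unimodular hermitian $\OO$-lattice is determined by its
rank and signature \cite{Al}.

\begin{lem}\label{lattice}
Let $n=4$ or $n\geq6$. There are a positive divisor $N$ of $n$ and a vector
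$v\in\Lambda$ of norm $-N$ which is orthogonal to no vector of norm $1$ in
$\Lambda$.
\end{lem}

\noindent
{\sl Proof.} Consider a lattice with basis $e_1,\ldots,e_4$ and Gram matrix
$$\Gamma=\begin{pmatrix}2&1&0&0\\1&b&y&0\\0&\bar y&k&z\\0&0&\bar z&l
\end{pmatrix},$$
where $b,k,l\in\Z$ with $b\geq2$, and $y,z\in\OO$. Its leading principal
minors are
$$2,\qquad D:=2b-1,\qquad D':=kD-2|y|^2,\qquad lD'-D|z|^2 .$$
If $D'>0$ and the last minor is $-1$, then the lattice is unimodular of
signature $(3,1)$, and we may identify it with $\Lambda$. The dual basis
$e_1^*,\ldots,e_4^*$ then lies in $\Lambda$, and the norms of its members are
the diagonal entries of $\Gamma^{-1}$. Note also that a nonzero vector
$x_1e_1+x_2e_2$ has norm
\begin{equation}\label{two}
|x_1|^2+|x_1+x_2|^2+(b-1)|x_2|^2\;\geq\;2 .
\end{equation}

For $n=6$ take $b=l=2$ and $k=y=z=1$. The minors are $2,3,1,-1$. The vector
$v=e_3^*$ has norm $-6$. Its orthogonal complement is the orthogonal sum of
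$\OO e_1+\OO e_2$ and $\OO e_4$, which has no vector of norm $1$.

For the other $n$ we choose
$$(N,D)=\left\{\begin{array}{cl}
(4,3)&\mbox{ if }\;n=4;\\
(7,3)&\mbox{ if }\;7\mid n;\\
(n,7)&\mbox{ if }\;n\geq8\mbox{ and }7\nmid n.\end{array}\right.$$
In each case $N\mid n$, $N>D$ and $\gcd(N,D)=1$. The integers
$1,3,4,9,12,13$ are norms from $\OO$. So in each case we can pick $y$ with
$2|y|^2\equiv-N\bmod D$, and then $k$ with $D'=N$. For a prime $r\neq3$, every
unit of $\Z_r$ is a norm from $\OO\otimes\Z_r$. The prime $3$ divides $N$
only if $D=7$, and $7$ is a square in $\Z_3$. By the Chinese remainder
theorem there is therefore a $z\in\OO$ with $D|z|^2\equiv1\bmod N$. Put
$l=(D|z|^2-1)/N$. The minors are now $2,D,N,-1$.

The vector $v=e_4^*$ has norm $-N$, and its orthogonal complement is spanned
by $e_1,e_2,e_3$. The component of $e_3$ orthogonal to $e_1$ and $e_2$ has
norm $N/D$. Hence $x_1e_1+x_2e_2+x_3e_3$ has norm at least $N/D>1$ when
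$x_3\neq0$. When $x_3=0$, apply (\ref{two}).\hfill{$\Box$}

\vspace{\baselineskip}
Let $X$ be the complex curve $y^3=f(x)$, where $f$ is separable of degree
$6$. It has genus $4$. The automorphism $\sigma:(x,y)\mapsto(x,\omega y)$
satisfies $1+\sigma+\sigma^2=0$ on $\Jac(X)$, and so it makes $H_1(X,\Z)$ an
$\OO$-module. The space $H_1(X,\R)$ thus has two complex structures. One,
which we call $I$, comes from $\OO\otimes\R=\C$. The other, which we call
$I'$, comes from its identification with the tangent space of $\Jac(X)$. We
use the following description of the periods of these curves. It is a case of
the theory of Deligne and Mostow \cite{DM}, and it is given in terms of the
lattice $\Lambda$ in \cite{ACT}.

\begin{thm}\label{periods}
Let $\ell\subset\Lambda\otimes_\Z\R=\C^4$ be a complex line on which $h$ is
negative, and which is orthogonal to no vector of norm $1$ in $\Lambda$. Then
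there are a curve $X$ as above and an isomorphism of $\OO$-modules
$H_1(X,\Z)\cong\Lambda$ such that, for a suitable sign $\delta$, one has
$I'=\delta I$ on $\ell^\perp$ and $I'=-\delta I$ on $\ell$.
\end{thm}

\begin{cor}\label{cmcurve}
Let $n=4$ or $n\geq6$, and let $\alpha=(t\pm n\sqrt{-3})/2$ with
$t\equiv n\bmod2$. There are a curve $X$ as above and an endomorphism $F$ of
$\Jac(X)$ which acts on the tangent space as the scalar $\alpha$.
\end{cor}

\noindent
{\sl Proof.} Take $v$ and $N$ from Lemma~\ref{lattice}, and apply
Theorem~\ref{periods} to the line $\ell=\C v$. Put $\beta=(t+n\sqrt{-3})/2$
and
$$F_0(x)=\beta x+\frac nN\sqrt{-3}\;h(x,v)\,v,$$
where scalars act through $I$. This map preserves $\Lambda$. It is
multiplication by $\beta$ on $\ell^\perp$ and by
$\beta-n\sqrt{-3}=\bar\beta$ on $\ell$. Hence
$F_0=(t+\delta n\sqrt3\,I')/2$ on the whole space. So $F_0$ is an
endomorphism of $\Jac(X)$ acting as the scalar $\alpha$ or $\bar\alpha$, and
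one of $F_0$ and $t-F_0$ is as required.\hfill{$\Box$}

\section{Genus $4$ over finite fields}\label{reduction}
This section contains the proof of Proposition~\ref{genus4}. Let $p$ be the
characteristic of $\F_q$. The equation $4q=t^2+3n^2$ shows that
$t\equiv n\bmod 2$ and $q\equiv1\bmod3$.

\subsection{}
We first construct a principally polarized abelian variety over $\F_q$. Fix
an embedding into $\C$ of the ring $W$ of Witt vectors of $\overline\F_q$.
For an ordinary abelian variety $A/\F_q$, let $\tilde A/W$ be its canonical
lift. Homomorphisms over $\overline\F_q$ lift uniquely to the canonical
lifts, and lifting commutes with duality. Deligne \cite{De} proved that
$$A\longmapsto\bigl(H_1(\tilde A(\C),\Z),\mbox{ Frobenius}\bigr)$$
is an equivalence with the category of pairs $(H,F)$ of the following kind.
The group $H$ is free of finite rank. The endomorphism $F$ of $H$ is
semisimple on $H\otimes\Q$, its complex eigenvalues have absolute value
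$\sqrt q$, half of its $p$-adic eigenvalues are units, and $qF^{-1}$
preserves $H$.

Since $p\nmid t$, the polynomial $T^2-tT+q$ has two roots in $\Z_p$, of which
exactly one is not a unit. Let $\alpha=(t\pm n\sqrt{-3})/2$ be the image of
that root in $\C$. Take $X$ and $F$ from Corollary~\ref{cmcurve}. Then
$F^2-tF+q=0$, so $(H_1(X,\Z),F)$ is a pair of the above kind. Let $A/\F_q$ be
the corresponding abelian variety. Its characteristic polynomial is
$(T^2-tT+q)^4$.

Frobenius is zero on the tangent space of $A$, so its lift has no unit
eigenvalue on the tangent space of $\tilde A$. It therefore acts on the
tangent space of $\tilde A_\C$ as the scalar $\alpha$. There is only one
complex structure on $H_1(X,\R)$ for which $F$ is multiplication by $\alpha$,
and hence
$$\tilde A_\C\cong\Jac(X).$$
The Frobenius of the dual variety $A^\vee$ acts as $\alpha$ on the tangent
space of $\tilde A^\vee_\C$ for the same reason. So every homomorphism from
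$\tilde A_\C$ to itself or to its dual commutes with Frobenius, and by
Deligne's theorem it comes from a homomorphism over $\F_q$. In particular the
canonical polarization of $\Jac(X)$ gives a principal polarization $\lambda$
of $A$ over $\F_q$. Likewise $\sigma$ gives an automorphism of $(A,\lambda)$
over $\F_q$ with $1+\sigma+\sigma^2=0$.

\subsection{}
Next we show that $(A,\lambda)$ is a jacobian over $\overline\F_q$. By
Torelli's theorem, $X$ has a model over a finite extension $K$ of the
fraction field of $W$ whose polarized jacobian is $\tilde A_K$. After
enlarging $K$ this model has stable reduction. As $\tilde A_K$ has good
reduction, the stable fibre is of compact type, and over $\overline\F_q$ the
pair $(A,\lambda)$ is the product of the polarized jacobians of its
components. A nontrivial product decomposition would give a symmetric
idempotent $\neq0,1$, which would lift to $\Jac(X)$. This is impossible,
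because the theta divisor of $X$ is irreducible. So the stable fibre is a
smooth curve of genus $4$.

We now apply the form of Torelli's theorem proved by Serre in the appendix to
\cite{La}. It gives a curve $C/\F_q$ whose polarized jacobian is isomorphic
over $\F_q$ to $(A,\lambda)$ or to its quadratic twist. It also says that
every automorphism of the polarized jacobian over $\F_q$ comes, up to sign,
from an automorphism of $C$ over $\F_q$. The automorphism $\sigma$ commutes
with $-1$, so it acts on $\Jac(C)$ in both cases. Since
$\sigma=(\pm\sigma)^4$, it is induced by an automorphism of $C$ of order $3$.
The relation $1+\sigma+\sigma^2=0$ shows that the quotient curve has genus
$0$. Thus $C$ is a cyclic cover of $\PP^1$ of degree $3$ over $\F_q$.

\subsection{}
It remains to exclude the quadratic twist. Let $d_1,\ldots,d_s$ be the
degrees of the closed points of $\PP^1$ which ramify in $C$. Consider the
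Euler product for the reciprocal of the zeta function $Z_C$. The points of
$C$ above a ramified point of degree $d$ contribute $1-T^d$. Those above an
unramified point of degree $d$ contribute $(1-T^d)^3$ or $1-T^{3d}$, and
these two agree modulo $3$. Therefore
$$Z_C(T)\equiv Z_{\PP^1}(T)^3\prod_{i=1}^s(1-T^{d_i})^2\bmod 3 .$$
Write $Z_C=L\cdot Z_{\PP^1}$. Since $q\equiv1\bmod3$ we have
$Z_{\PP^1}\equiv(1-T)^{-2}$, so
\begin{equation}\label{congruence}
(1-T)^4L(T)\equiv\prod_{i=1}^s(1-T^{d_i})^2\bmod3 .
\end{equation}
Suppose $\Jac(C)$ is the quadratic twist of $A$. Then
$L=(1+tT+qT^2)^4$, which is $(1+T)^8$ modulo $3$ because $t\equiv2$. The left
side of (\ref{congruence}) then vanishes to order $8$ at $-1$ and to order
$4$ at $1$. However, all roots of $1-T^d$ in $\overline\F_3$ have the same
multiplicity, and $1$ is one of them. So the right side vanishes at $1$ to at
least the order to which it vanishes at $-1$. This contradiction shows that
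$\Jac(C)\cong A$, and Proposition~\ref{genus4} follows.\hfill{$\Box$}

\section{Counting the primes}\label{primes}
We need the following theorem of Maknys, in the form given in \cite{JP}. For
a nonzero $\mu\in\OO$, let $\varphi(\mu)$ be the order of $(\OO/\mu\OO)^*$.

\begin{thm}\label{sectors}
Fix coprime $\mu,\nu\in\OO$ with $\mu\neq0$. Consider the elements
$\varpi\equiv\nu\bmod\mu$ of $\OO$ for which $|\varpi|^2$ is a prime number
in $(y,\,y+y/\log y]$ and $\theta_1<\arg\varpi<\theta_2$. As $y\to\infty$,
their number is asymptotic to
$$\frac{6}{\varphi(\mu)}\cdot\frac{\theta_2-\theta_1}{2\pi}\cdot
\frac{y}{(\log y)^2},$$
uniformly for $y^{-0.251}<\theta_2-\theta_1\leq2\pi$.
\end{thm}

Call $\varpi\in\OO$ \emph{extremal} if $p=|\varpi|^2$ is a prime number,
$\Tr(\varpi)=[2\sqrt p]$, and $\varpi$ has positive imaginary part. An
extremal element is determined by $p$. The next lemma is proved by the
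argument of \cite{JP}.

\begin{lem}\label{count}
Fix coprime $\mu,\nu\in\OO$ with $\mu\neq0$. The number of extremal
$\varpi\equiv\nu\bmod\mu$ with $|\varpi|^2\leq x$ is asymptotic to
$$\frac{4}{\pi\varphi(\mu)}\cdot\frac{x^{3/4}}{\log x}.$$
\end{lem}

\noindent
{\sl Proof.} Let $\varpi=\sqrt p\,e^{i\theta}$ with $0<\theta<\pi$. Its trace
is an integer $\leq2\sqrt p$, so $\varpi$ is extremal if and only if
$2\sqrt p\,(1-\cos\theta)<1$. This says that
$$\theta<\Theta(p),\qquad\mbox{where}\quad
\Theta(u)=2\arcsin\bigl(u^{-1/4}/2\bigr).$$
Put $y'=y+y/\log y$. For $y<p\leq y'$ the number $\Theta(p)$ lies between
$\Theta(y')$ and $\Theta(y)$, and both of these are asymptotic to $y^{-1/4}$.
Apply Theorem~\ref{sectors} with $\theta_1=0$ and with each of these two
values as $\theta_2$. It follows that the number of extremal
$\varpi\equiv\nu\bmod\mu$ with $y<p\leq y'$ is
$$(1+o(1))\,\frac{3}{\pi\varphi(\mu)}\cdot\frac{y^{3/4}}{(\log y)^2}
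=(1+o(1))\,\frac{3}{\pi\varphi(\mu)}\int_y^{y'}\frac{du}{u^{1/4}\log u}.$$
Now add over consecutive intervals $(y,y']$ covering $(\sqrt x,x]$. The
primes $p\leq\sqrt x$ and the last interval contribute $o(x^{3/4}/\log x)$.
The integral from $\sqrt x$ to $x$ is asymptotic to
$\frac43x^{3/4}/\log x$, and this gives the lemma.\hfill{$\Box$}

\subsection{}
We can now prove Theorem~\ref{main}. For genus $4$, take $\mu=\sqrt{-3}$ and
$\nu=-1$, so that $\varphi(\mu)=2$. An extremal element has the form
$\varpi=(m+n\sqrt{-3})/2$ with $m=[2\sqrt p]$ and $n\geq1$. The congruence
$\varpi\equiv-1\bmod\sqrt{-3}$ means $m\equiv1\bmod3$. Only $O(\sqrt x)$ of
these elements have $p\leq x$ and $n\leq5$. For all the others
Corollary~\ref{optimal4} gives $N_p(4)=p+1+4m$. By Lemma~\ref{count} their
number is asymptotic to $2x^{3/4}/(\pi\log x)$.

For genus $10$, take $\mu=12$, so that $\varphi(\mu)=72$. Since
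$12\omega=-6+6\sqrt{-3}$, the elements $a+6c\sqrt{-3}$ with $a,c\in\Z$ and
$a\equiv5\bmod6$ are exactly the elements of $\OO$ congruent to $5$ or $11$
modulo $12$. By Corollary~\ref{criterion}, $S$ is optimal over $\F_p$ if and
only if $p=|\varpi|^2$ for an extremal $\varpi$ in one of these two classes.
Lemma~\ref{count} gives the constant $2\cdot4/(72\pi)=1/(9\pi)$.
\hfill{$\Box$}

\subsection{}
The table shows one prime covered by Corollary~\ref{optimal4} for each of the
first admissible values of $n$.
$$\begin{array}{|c|c|c|c|c|c|c|}\hline
n&4&6&7&8&9&10\\\hline
p&541&1051&1597&2857&4093&8539\\\hline
m&46&64&79&106&127&184\\\hline
N_p(4)&726&1308&1914&3282&4602&9276\\\hline
\end{array}$$
The smallest prime in Corollary~\ref{criterion} is $15733=125^2+108$. For it
the Fermat sextic shows that $N_{15733}(10)=18234$.

\end{document}
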